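\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,float,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\AT}{\textsc{AboveThreshold}}
\newcommand{\Tree}{\textsc{Tree}}
\newcommand{\Off}{\textsc{HiddenRanks}}
\newcommand{\Pivot}{\textsc{Pivot}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\On}{\textsc{OnlineRanks}}

\begin{document}

\title{Privately tracking ranks to detect changes in unknown distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonparametric change-point methods compare windows of a data stream through the ranks of their observations. Known differentially private versions protect a statistic chosen in advance, and every further statistic costs more privacy. The usual remedy, releasing the empirical distribution, is impossible for real-valued data. This work shows that the ranks can be released although the values cannot. We give an $(\eps,\delta)$-differentially private online algorithm that, for any real-valued stream of length $n$, reports at every time how many observations of every window fall in every range of ranks, with additive error $\mathrm{polylog}(n)\log(1/\delta)/\eps$. All Mann-Whitney and Kolmogorov-Smirnov statistics, on all windows and at all times, follow by post-processing. We also determine the optimal online error: on an ordered domain of size $m\le\infty$, it is $\min\{\log m,\log(\eps/\delta),\sqrt{\eps n}\}/\eps$ up to factors polylogarithmic in $n$. Pure privacy therefore forces error $\sqrt n$ online, whereas we show that offline it permits polylogarithmic error on any domain. The results extend to multivariate data, and we apply them to detect any number of arbitrary distributional changes.
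\end{abstract}

\section{Introduction}

\emph{Change-point detection} asks whether, and when, the distribution generating a sequence of observations has changed. When the distributions are unknown, the classical methods compare windows of the data through ranks. Examples are the Mann-Whitney estimator \cite{Dar76}, methods based on Kolmogorov-Smirnov and related distances \cite{Car88,KBG04}, and tests for a change in dependence \cite{BKRS14}.

Cummings, Krehbiel, Lut, and Zhang \cite{CKLZ19} brought this problem under \emph{differential privacy} \cite{DMNS06}. They use the Mann-Whitney statistic to locate one change offline and to raise one alarm online. They also point to the obstacle to going further: most nonparametric procedures are too sensitive to be made private off the shelf. Each new procedure needs its own analysis and its own share of the privacy budget. This does not serve an analyst who wants to compare every new batch with the past for as long as the stream lasts, or to choose the next test after seeing the last one.

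The standard way to support many analyses is to release one private summary and run everything on it. Here the natural summary is the empirical distribution function of each window. For real-valued data this is impossible, even under $(\eps,\delta)$-privacy with $\delta=O(1/n^2)$: the sample size needed to output any point between the smallest and largest observation tends to infinity with the size of the domain \cite{BNSV15}.

Rank methods, however, never look at the values. They are functions of the \emph{rank surface}
\[
N_t(s,r)=\#\{i\le s:\ x_i\text{ is among the $r$ smallest of }x_1,\dots,x_t\}.
\]
In this work we ask how accurately the whole surface can be released. The question is not one of counting queries, since changing a single observation can change the rank of every other. The benchmark is $\sqrt n$, the size of the sampling fluctuations of $N_n$. An error well below it makes privacy asymptotically free for all of the methods above at once.

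\subsection{Our Results}

We determine the optimal error for the rank surface, offline and online, up to factors polylogarithmic in the stream length $n$. The privacy and accuracy guarantees hold for every input.

In the offline case, the algorithm \Off\ of Section \ref{s.offline} is $\eps$-differentially private and has error $O(\log^{7/2}(n)/\eps)$ on arbitrary real data (Corollary \ref{c.offline}). It is a general reduction that runs any mechanism for a finite grid on the ranks, at an additive cost of $O(\log^2(n)/\eps)$.

Our main result concerns the online case, where $N_t$ must be reported at every time $t$. The algorithm \On\ of Section \ref{s.online} is $(\eps,\delta)$-differentially private, and on arbitrary real streams its error is
\[
O\big((\log^{11/2}n+\log^3 n\,\log(1/\delta))/\eps\big)
\]
(Theorems \ref{t.onpriv} and \ref{t.onacc}). The difficulty is that a cut between ranks must be compared with observations that have not yet arrived. The cut cannot be published, and if it is a hidden data point, then later observations clustered around that point expose it. We represent each cut by a group of observations. The group gives fractional answers, and it privately hands its role to newer observations before it has been used too much.

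The dependence on $\eps$ and $\delta$ is optimal. On an ordered domain of size $m\le\infty$, Theorem \ref{t.opt} shows that the best online error is
\[
\widetilde\Theta\left(\frac{\min\{\log m,\ \log(\eps/\delta),\ \sqrt{\eps n}\}}{\eps}\right),
\]
where the tilde hides only powers of $\log n$. For real data, the best online error is thus $\widetilde\Theta(\sqrt n)$ under pure privacy and polylogarithmic under approximate privacy with $\delta=n^{-O(1)}$. Under concentrated privacy it is $\widetilde\Theta(n^{1/3})$ (Corollary \ref{c.zcdp}). Offline it is polylogarithmic under all three. The characterization extends to any fixed number of coordinates (Corollary \ref{c.multi}).

In Section \ref{s.app} we return to change detection. One release gives every Mann-Whitney and Kolmogorov-Smirnov statistic. It extends to infinite streams with smaller error on shorter windows, and it detects any number of changes between arbitrary continuous distributions.

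We do not determine the exact power of $\log n$, and we report no experiments. For a single question fixed in advance, a tailored mechanism such as that of \cite{CKLZ19} has fewer logarithmic factors.

\subsection{Related work}

Private change-point detection began with known distributions \cite{CKM18,CKMSU19}. Later work treats multiple changes \cite{ZKT21}, multiple streams \cite{ZXZ26}, and the local model \cite{BY21}. Individual private rank tests appear in \cite{CKS19}. These works release a decision, an estimate, or a chosen statistic.

On a finite domain, the counts behind the rank surface can be released by the binary tree mechanism \cite{DNPR10,CSS11}, which was recently shown to be optimal in one dimension \cite{BDL26,HL26}. Private partitions reduce the dependence on the domain size to $\log m$ \cite{DNRR15}, and under approximate privacy the dependence for threshold queries is nearly linear in $\log^*m$ \cite{CLN23}. These methods publish cut points, so by \cite{BNSV15} they cannot be made independent of $m$. To our knowledge, no polylogarithmic bound independent of the domain was known for the rank surface online, or offline under pure privacy.

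The closest earlier work is that of Bun, Steinke, and Ullman \cite{BSU17}, who answer adaptive threshold queries under approximate privacy with no dependence on the domain. Their queries are public, while ours are themselves private observations. We borrow from them, and from the quantile algorithm of \cite{IBK25}, the idea of slicing sorted data at hidden ranks perturbed by tree noise. Section \ref{s.offline} makes this device work under pure privacy. Our lower bound adapts the binary search attack on threshold queries \cite{BSU17}; see \cite{CLN24} for other separations between online and offline release. The interleaving pattern of two fixed samples changes by a deletion and an insertion when one observation changes, so the offline problem is also related to counting on edit-neighboring streams \cite{ACHS26}.

The idea of replacing old private data by later queries comes from private everlasting prediction \cite{NNSY23}, and in particular from Stemmer's predictor for rectangles \cite{Ste24}. We add fractional labels and a handover performed in one private selection. Together they make the cost linear in $\log(1/\delta)/\eps$, as our lower bound requires. The recursion that combines two-sample answers is that of the wavelet tree \cite{GGV03}.

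\section{Preliminaries}

Section \ref{s.cp} defines the problem, Section \ref{s.dp} recalls the private tools we use, and Section \ref{s.conc} collects tail bounds. Throughout, $n\ge2$, $\eps\le1$, $\beta,\delta\le 1/3$, and $L=\lceil\log_2n\rceil+1$. The letter $C$ denotes a sufficiently large universal constant. A \emph{dyadic interval} is a set of integers $(u2^k,(u+1)2^k]$ contained in $[1,2^{L-1}]$. Every index lies in $L$ of them.

\subsection{Change-point background}\label{s.cp}

The data $X=(x_1,\dots,x_n)$ come from a totally ordered set with $m\le\infty$ elements, such as $\R$. We break ties by index, that is, we compare the pairs $(x_i,i)$ lexicographically. All observations may therefore be treated as distinct.

The rank surface $N_t(s,r)$ is defined above for $0\le s,r\le t\le n$. For observations with $d$ coordinates, $r=(r_1,\dots,r_d)$, and $N_t(s,r)$ counts the $i\le s$ such that, for each $c$, $x_{ic}$ is among the $r_c$ smallest of $x_{1c},\dots,x_{tc}$. The surface is nondecreasing and $1$-Lipschitz in $s$ and in each $r_c$. We take $d=1$ unless stated otherwise.

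\begin{definition}[$(\alpha,\beta)$-accuracy]
An offline algorithm outputs an estimate $\hat N_n$. An online algorithm outputs $\hat N_t$ after reading $x_1,\dots,x_t$, for every $t\le n$. The algorithm is \emph{$(\alpha,\beta)$-accurate} if, for every $X$, with probability at least $1-\beta$ all entries of all its outputs have error at most $\alpha$.
\end{definition}

An offline estimate also determines the earlier surfaces. Indeed $N_t(s,N_n(t,r'))=N_n(s,r')$ for $s\le t$. So if $r'$ minimizes $|\hat N_n(t,r')-r|$, then $\hat N_n(s,r')$ is within $3\alpha$ of $N_t(s,r)$. The two problems differ only in when the answers are due.

\subsection{Differential privacy background}\label{s.dp}

\begin{definition}[Differential privacy \cite{DMNS06,DR14}]
An algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr[\mathcal M(X)\in E]\le e^\eps\Pr[\mathcal M(X')\in E]+\delta$ for all events $E$ and all $X,X'$ that differ in one entry. When $\delta=0$, it is \emph{$\eps$-differentially private}, or \emph{pure}.
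\end{definition}

For an online algorithm, $\mathcal M(X)$ is the whole sequence of outputs. As in \cite{CKLZ19}, the stream is fixed in advance. Privacy parameters add under composition. If $X$ and $X'$ differ in $k$ entries, group privacy gives $\Pr[\mathcal M(X)\in E]\le e^{k\eps}(\Pr[\mathcal M(X')\in E]+\delta/\eps)$.

\AT\ adds $\Lap(2/\eps)$ to a threshold, adds independent $\Lap(4/\eps)$ noise to each of the numbers $f_1,f_2,\dots$, and stops at the first noisy number above the noisy threshold.

\begin{theorem}[\cite{DR14}]\label{t.at}
If $|f_j-f'_j|\le1$ for all $j$, then every outcome of \AT, including not stopping, has probabilities under $f$ and $f'$ that are within a factor $e^\eps$.
\end{theorem}

For an array $h:[n]^D\to\R$, the mechanism $\Tree_\eps$ adds $\Lap(L^D/\eps)$ to the sum of $h$ over each product of dyadic intervals. It estimates each prefix sum $\sum_{y\le z}h(y)$ by adding at most $L^D$ of these noisy sums.

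\begin{theorem}[\cite{DNPR10,CSS11}]\label{t.tree}
For all $h,h'$ and $E$, we have $\Pr[\Tree_\eps(h)\in E]\le e^{\eps\|h-h'\|_1}\Pr[\Tree_\eps(h')\in E]$. With probability $1-\beta$, all estimates have error $O_D(L^{(3D-1)/2}\log(n/\beta)/\eps)$. If one axis is time, the mechanism runs online.
\end{theorem}

The error bound is a union bound, using that a sum of $k$ independent $\Lap(b)$ variables is $O(b(\sqrt{k\ell}+\ell))$ except with probability $2e^{-\ell}$.

\subsection{Concentration inequalities}\label{s.conc}

We perturb cuts with an integer version of tree noise. Let $\lambda=\eps/L$. For each dyadic interval $I$, draw an independent integer $Z_I$ with $\Pr[Z_I=z]\propto e^{-\lambda|z|}$. Given $K\le n$ and $1\le j<K$, let $\xi_j$ be the sum of $Z_I$ over the binary decomposition of $[1,j]$. Put $\xi_0=\xi_K=0$, and let $\nu$ be the probability mass function of $(\xi_1,\dots,\xi_{K-1})$.

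\begin{lemma}\label{l.noise}
For every $\xi$ and every interval $J\subseteq[K-1]$, we have $\nu(\xi)\le e^{2\eps}\nu(\xi\pm\one_J)$. Moreover $\E e^{\pm\lambda Z_I/2}\le2$, and $\Pr[\max_j|\xi_j|\ge u]\le 2n2^Le^{-\lambda u/2}$.
\end{lemma}

\begin{proof}
Adding one to the $L$ variables $Z_I$ with $I\ni j$ adds one to $\xi_j,\dots,\xi_{K-1}$ and changes probabilities by a factor at most $e^\eps$. The vector $\one_J$ is a difference of at most two such shifts. With $q=e^{-\lambda}$, we have $\E e^{\pm\lambda Z_I/2}=(1-q)^2/((1-q^{1/2})(1-q^{3/2}))\le1+q^{1/2}$. Markov's inequality and a union bound give the last claim.
\end{proof}

\begin{theorem}[Dvoretzky-Kiefer-Wolfowitz \cite{Mas90}]\label{t.dkw}
For $w$ independent samples with distribution function $F$, we have $\sup_z|\#\{i:x_i\le z\}-wF(z)|\le\sqrt{w\ell/2}$ except with probability $2e^{-\ell}$.
\end{theorem}

\section{Offline private release of ranks}\label{s.offline}

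We cut the ranks into $K$ cells, replace each observation by the label of its cell, and run a finite-domain mechanism on the labels. Fixed cuts do not work, because moving one observation from the bottom to the top changes $K$ labels. Hidden random cuts can move along with the data, but the noise occasionally pushes cuts together, and pure privacy cannot ignore that event. We therefore allow empty cells and give them \emph{extra} weight. This makes small nonempty cells unlikely, even conditionally on the output.

Let $B=\lceil CL\log(n/\beta)/\eps\rceil$ and $K=\lfloor n/B\rfloor$. If $K<2$, the zero surface has error below $2B$, so assume $K\ge2$. A \emph{labeling} is a nondecreasing map $g:[n]\to[K]$, with the convention $g(0)=1$. Its cuts are $b_j(g)=\#\{r\in[n]:g(r)\le j\}$. Let $e(g)$ be the number of labels in $\{2,\dots,K\}$ that $g$ does not use, and define its weight as
\[
\omega(g)=(K/\eps)^{e(g)}\;\nu\big((b_j(g)-jB)_{1\le j<K}\big).
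\]
A \emph{grid mechanism} takes $y_1,\dots,y_n\in[n]^d$ and estimates all counts $\#\{i\le s:y_i\le z\}$, where $\le$ is coordinatewise.

\begin{algorithm}[H]
\caption{Offline rank release: \Off$(X,\eps,\beta,\mathcal M)$}
\begin{algorithmic}
\State \textbf{Input:} Database $X$ with $d$ coordinates, parameters $\eps$ and $\beta$, grid mechanism $\mathcal M$.
\For{$c=1,\dots,d$}
\State Draw a hidden labeling $g_c$ with probability proportional to $\omega(g_c)$
\State Set $y_{ic}=g_c(\text{rank of }x_{ic})$ for each $i$
\EndFor
\State Run $\mathcal M(y_1,\dots,y_n)$
\State Output as $\hat N_n(s,r)$ its estimate at $(s,z)$, where $z_c=\min\{\lfloor r_c/B\rfloor,K-1\}$ (output $0$ if some $z_c=0$)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t.offpriv}
If $\eps\le1/3$ and $\mathcal M$ is $\eps$-differentially private, then \Off\ is $33d\eps$-differentially private.
\end{theorem}

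\begin{proof}
We change $x_i$ one coordinate at a time and absorb the labels of the other coordinates into $\mathcal M$. So it suffices to treat $d=1$. Let $a$ and $a'$ be the ranks of the changed observation in $X$ and $X'$. Fix an event $E$, let $F(g)=\omega(g)\Pr[E\mid X,g]$, and define $F'$ likewise for $X'$. The normalizing constant does not depend on the data, so we must show $\sum_gF(g)\le e^{33\eps}\sum_gF'(g)$.

Call $g$ \emph{flat at $a$} if $g(a)=g(a-1)$. Let $A$ be the sum of $F$ over labelings flat at $a$, and $A'$ the sum of $F'$ over labelings flat at $a'$. Delete the $a$-th entry of $g$, then insert at position $a'$ a copy of the preceding entry. This is a bijection between the two sets of labelings. It preserves $e(g)$ and the label of every other observation, and it changes the cuts by $\pm\one_J$ for an interval $J$. Lemma \ref{l.noise} and the privacy of $\mathcal M$ give $A\le e^{3\eps}A'$.

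It remains to show that labelings not flat at $a$ contribute at most $30\eps A$. In such a $g$, the label $g(a)$ occupies exactly the positions $a,\dots,a+v-1$ for some $v\ge1$. For $1\le j\le v$, let $g_j$ be obtained by giving the first $j$ of these positions the label $g(a-1)$. Then $g_j$ is flat at $a$. Also $e(g_j)=e(g)$ for $j<v$, and $e(g_v)=e(g)+1$. Each relabeled position costs a factor $e^{2\eps}$ in $\nu$ and $e^\eps$ in $\mathcal M$. Let $w=\lceil1/(3\eps)\rceil$, so that $3\eps w\le2$.

If $v>w$, then $F(g)\le(e^2/w)\sum_{j=1}^wF(g_j)$. The map $(g,j)\mapsto g_j$ is injective here: $j$ is the number of positions $r\ge a$ with $g_j(r)=g_j(a-1)$, and $g(a)=g_j(a+j)$. These labelings contribute at most $e^2A/w\le3e^2\eps A$.

If $v\le w$, then $F(g)\le e^2(\eps/K)F(g_v)$. Since $g$ is determined by $g_v$ and the label $g(a)$, these labelings contribute at most $e^2\eps A$.

As $4e^2<30$, we conclude that $\sum_gF(g)\le(1+30\eps)e^{3\eps}A'\le e^{33\eps}\sum_gF'(g)$.
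\end{proof}

Next we check that the extra weight does not make empty cells likely.

\begin{theorem}\label{t.offacc}
If all estimates of $\mathcal M$ have error at most $\alpha$ with probability $1-\beta$, then \Off\ is $(\alpha+3dB,(d+1)\beta)$-accurate.
\end{theorem}

\begin{proof}
For $S\subseteq\{2,\dots,K\}$, let $W_S=\sum_{j\in S}(\xi_{j-1}-\xi_j)$. If $\xi_j=b_j(g)-jB$ for $j<K$ and $g$ uses no label in $S$, then $W_S\ge B|S|$. Each $Z_I$ appears in $\xi_j$ for an interval of values of $j$. Hence $W_S$ is a combination of at most $2L|S|$ of the $Z_I$, with coefficients $\pm1$. By Lemma \ref{l.noise} and Markov's inequality, the labelings whose set of unused labels in $\{2,\dots,K\}$ is $S$ have total weight at most $\eta^{|S|}$, where
\[
\eta=(K/\eps)\,4^Le^{-\lambda B/2}\le\beta/(8n).
\]
Here we used $K/\eps\le n$. So labelings with $e(g)\ge1$ have total weight at most $(1+\eta)^K-1\le\beta/4$.

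Lemma \ref{l.noise} also gives $\max_j|\xi_j|\le B/4$ with $\nu$-probability at least $1-\beta/4$. Every such $\xi$ defines a labeling of weight $\nu(\xi)$. Therefore the sampled labeling has $|b_j-jB|\le B/4$ for all $j<K$, except with probability $(\beta/2)/(1-\beta/4)\le\beta$.

Finally, $\#\{i\le s:y_i\le z\}$ equals $N_n(s,r')$ with $r'_c=b_{z_c}(g_c)$, and $|r'_c-r_c|\le3B$. The Lipschitz property completes the proof.
\end{proof}

The proof also gives an exact rejection sampler for $g$. Propose $S$ with probability proportional to $\eta^{|S|}$, and draw the $Z_I$ from their product law tilted by $e^{\lambda W_S/2}$. On the event that $S$ is the set of unused labels, the target weight is at most the proposal weight. The acceptance probability is at least $(1-\beta/4)/(1+\eta)^K\ge1/2$.

Taking $\mathcal M$ to be \Tree\ on the histogram of the pairs $(i,y_i)$, and rescaling $\eps$ and $\beta$, gives the following.

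\begin{corollary}\label{c.offline}
On any ordered domain there is an $\eps$-differentially private offline algorithm that is $(\alpha,\beta)$-accurate for $\alpha=O_d(L^{3d/2+1}\log(n/\beta)/\eps)$.
\end{corollary}

The reduction is essentially lossless. Conversely, a grid count equals $N_n(s,r)$ at $r_c=\#\{i:y_{ic}\le z_c\}$, and \Tree\ estimates these marginal counts within $O_d(L\log(n/\beta)/\eps)$. So ranks and grids are equivalent up to this additive term and constant factors in $\eps$ and $\beta$. For fixed $\eps$ and $\beta=1/n$, the term is $O_d(\log^2n)$, which is the error already required for binary prefix sums \cite{BDL26,HL26}.

\section{Online private release of ranks}\label{s.online}

We build the online algorithm in three steps. Section \ref{s.pivot} maintains a single cut, Section \ref{s.merge} compares a stream with a fixed reference sample, and Section \ref{s.full} assembles the surface. Section \ref{s.lower} proves optimality. In the first two steps, $B=\lceil C\log(n/\delta)/\eps\rceil$, and later observations are called \emph{queries}.

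\subsection{A self-renewing pivot}\label{s.pivot}

A cut is represented by a group $G$ of at least $4B$ observations. For a query $q$, let $c_G(q)$ be the number of elements of $G$ below $q$. The \emph{depth} of $q$ is $\min\{c_G(q),|G|-c_G(q)\}$, and its \emph{label} is
\[
\phi_G(q)=\min\{1,\max\{0,\,2-c_G(q)/B\}\}.
\]
One member of $G$ moves a label by at most $1/B$, and only if the query is deep. So $G$ can afford $O(B)$ deep queries. By then there are enough of them to form its successor.

To choose the successor, let $q_{(1)}<q_{(2)}<\cdots$ be the set $Q$ of queries in the current round. For $r\in[n]$, the \emph{score} $\sigma(r)$ is the largest $k\ge1$ such that
\[
q_{(r-k)},\dots,q_{(r+4B+k)}\text{ all exist and have depth at least }k,
\]
or $0$ if there is no such $k$. Let $\sigma^*=\max_r\sigma(r)$.

Scores have sensitivity one. Adding, removing, or replacing a member of $G$ changes each depth by at most one. Replacing a query moves each order statistic at most to an adjacent one, and the points of depth at least $k$ form an interval. In both cases the condition for $k$ before the change implies the condition for $k-1$ after it.

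\begin{algorithm}[H]
\caption{Self-renewing pivot: \Pivot$(G,\eps,B)$}
\begin{algorithmic}
\State \textbf{Input:} Initial group $G$ with $|G|\ge4B$, stream of at most $n$ queries.
\State Start a round: set $Q=\emptyset$ and $\hat\theta=B/2+\Lap(2/\eps)$
\For{each query $q_t$}
\State Emit the hidden label $\phi_t=\phi_G(q_t)$ and add $q_t$ to $Q$
\If{$\sigma^*+\Lap(4/\eps)>\hat\theta$}
\If{$\sigma^*\ge1$}
\State Draw $r$ from $\{r:\sigma(r)\ge1\}$ with probability proportional to $e^{\eps\sigma(r)}$ \cite{MT07}
\State Set $G=\{q_{(r+1)},\dots,q_{(r+4B)}\}$
\EndIf
\State Start a new round
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The labels are never published. The next lemma shows that they can be passed to any mechanism calibrated to $\ell_1$ changes, at a cost that does not grow with the number of rounds.

\begin{lemma}\label{l.pivot}
Let $B\le n$, and let $G_0$ be the initial group.
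\begin{enumerate}
\item[(a)] Queries below $\min G_0$ get label $1$, and queries above $\max G_0$ get label $0$. Replacing a query outside $[\min G_0,\max G_0]$ by another such query does not change the joint law of the other labels.
\item[(b)] Suppose two inputs differ by replacing one query, or by adding or removing one element of $G_0$, and both initial groups have at least $4B$ elements. Let $\phi,\phi'$ be their label vectors. If $f$ takes values in $[0,1]$ and $f(u)\le e^{2\eps\|u-v\|_1}f(v)$ for all $u,v$, then
\[
\E f(\phi)\le e^{24\eps}\,\E f(\phi')+\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A new group consists of queries of positive depth, so every group lies in $[\min G_0,\max G_0]$. This gives the stated labels. A query outside this interval always has depth zero. The candidate groups and their scores depend only on the queries of positive depth, since the others merely shift the index $r$.

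(b) The \emph{transcript} $\tau$ lists the time at which each round ends and the index $r$ drawn, if any. The input and the transcript determine all groups and labels. Call $\tau$ \emph{regular} if, under the first input, $\sigma^*<3B/4$ at every step where no round ends, while $\sigma^*\ge B/4$ and $\sigma(r)\ge2$ at every step where one does.

If all Laplace variables are smaller than $B/8$ in absolute value, both conditions on $\sigma^*$ hold. When $\sigma^*\ge B/4$, an index of score one is drawn with probability at most $ne^{\eps(1-B/4)}$. So the transcript is irregular with probability at most $(2n+1)e^{-\eps B/32}+n^2e^{\eps(1-B/4)}\le\delta$.

Fix a regular $\tau$ of positive probability, and follow both inputs along it. We claim that at most two rounds differ. Suppose first that a query is replaced, in round $j$. That round has the same $G$ under both inputs, and its sets $Q$ differ in one element. The two groups selected at the same index $r$ have at least $4B-1$ elements in common. So in round $j+1$ the groups differ by at most one replacement, and the sets $Q$ agree. The next group is a function of $Q$ and $r$ alone, so all later rounds agree. If instead $G_0$ is changed, only the first round differs, for the same reason.

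The probability of $\tau$ is a product over rounds, and the factors of the rounds that agree are equal. In a round that differs, all scores are within one of each other. By Theorem \ref{t.at}, its ending time contributes a ratio of at most $e^\eps$. The selected index has $\sigma'(r)\ge1$, so it is a candidate under the second input as well. The normalizing constants of the selection satisfy
\[
Z'\le e^\eps(Z+n)\le e^{2\eps}Z,
\]
because $Z\ge e^{\eps B/4}\ge n^2\ge n/\eps$. The selection therefore contributes at most $e^{3\eps}$. Altogether, $\Pr[\tau]\le e^{8\eps}\Pr'[\tau]$.

Now compare the labels. The replaced query, if any, contributes at most $1$ to $\|\phi-\phi'\|_1$. All other differences occur in the one round whose groups differ. There each label changes by at most $1/B$, and only when $B\le c_G(q)\le2B$. Such queries have depth at least $B$. If $Q$ contained $6B+1$ of them, then $\sigma^*\ge B$, and by regularity the round would end. So there are at most $6B+1$, and $\|\phi-\phi'\|_1\le1+7=8$.

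Thus $\Pr[\tau]f(\phi)\le e^{8\eps+16\eps}\Pr'[\tau]f(\phi')$ for each regular $\tau$. Summing over $\tau$ proves the claim.
\end{proof}

\subsection{Comparing a stream with a reference sample}\label{s.merge}

We are given a reference sample of size $N<n$, followed by at most $N$ queries. Let $\mu_t(r)$ be the number of reference points among the $r$ smallest of the reference sample together with $q_1,\dots,q_t$. This function is nondecreasing and $1$-Lipschitz in $r$. We estimate it by placing a pivot about every $H=10LB$ reference points. If $N<2H$, we answer $0$, with error below $2H$.

\begin{algorithm}[H]
\caption{Two-sample monitor: \Merge$(\eps,\delta)$}
\begin{algorithmic}
\State \textbf{Input:} Reference sample of size $N\ge2H$, stream of queries.
\State Let $K=\lfloor N/H\rfloor$ and draw $\xi\sim\nu$; if $\max_j|\xi_j|>H/4$, reset $\xi=0$
\State Set $b_j=jH+\xi_j$ for $0\le j<K$, and $b_K=N$
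\State For $p\in[K]$, start an independent \Pivot\ on the set $G_p$ of reference points with ranks in $(b_{p-1},b_p]$
\For{each query $q_t$}
\State Let $\Phi(p,t)$ be its label from pivot $p$, and $\Phi(0,t)=0$
\State Feed $h(p,t)=\Phi(p,t)-\Phi(p-1,t)$ to $\Tree_\eps$, obtaining estimates $\hat Y(p,t)$ of $\sum_{u\le t}\Phi(p,u)$
\State Output $\hat\mu_t(r)=pH$ for the largest $p$ with $pH+\hat Y(p,t)\le r$ (output $0$ if there is none)
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l.mergepriv}
For $\eps\le1/150$, \Merge\ is $(150\eps,20\delta)$-differentially private with respect to both the reference points and the queries.
\end{lemma}

\begin{proof}
Fix an event $E$. Changing one row of $\Phi$ by a vector $v$ changes $h$ by at most $2\|v\|_1$. By Theorem \ref{t.tree}, the conditional probability of $E$ given any one row is a function to which Lemma \ref{l.pivot}(b) applies. The rows are independent given the groups, so we may exchange them one at a time.

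Suppose a query $q_i$ is replaced by $q_i'$, and condition on $\xi$. The ranges of the groups are disjoint, so at most two contain $q_i$ or $q_i'$. Exchanging these rows costs $48\eps$ and at most $3\delta$. By Lemma \ref{l.pivot}(a), the other rows can be coupled to agree outside column $i$. In that column they change, all in the same direction, exactly for the groups lying between $q_i$ and $q_i'$. These form an interval of values of $p$, so $h$ changes by at most $2$. This costs a further $2\eps$.

Suppose instead that a reference point is changed, and that its rank in the reference sample goes from $a$ to $a'$. Pair $\xi$ with its translate
\[
\xi'_j=\xi_j-\one[jH\ge a]+\one[jH\ge a'].
\]
By Lemma \ref{l.noise}, $\nu(\xi)\le e^{2\eps}\nu(\xi')$, and $\max_j|\xi_j|\le H/4-1$ except with probability $\delta$. Assume the latter, so that neither vector is reset.

The number of unchanged points at or below cut $j$ is $b_j-\one[b_j\ge a]$ in the first run and $b_j'-\one[b_j'\ge a']$ in the second. The difference is
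\[
\big(\one[b_j\ge a]-\one[jH\ge a]\big)+\big(\one[jH\ge a']-\one[b_j'\ge a']\big).
\]
The first bracket vanishes unless $|jH-a|\le H/4$, and the second vanishes unless $|jH-a'|\le H/4$. Each is thus nonzero for at most one $j$, and at most two unchanged points switch groups. Counting the changed point, we pass from one family of groups to the other by at most three removals and three insertions. All intermediate groups have size at least $H/2-3\ge4B$. Six applications of Lemma \ref{l.pivot}(b), summed over $\xi$, give the factor $e^{146\eps}$ and the additive term $(1+6e)\delta\le20\delta$.
\end{proof}

\begin{lemma}\label{l.mergeacc}
If all estimates of \Tree\ have error at most $\eta$, then $|\hat\mu_t(r)-\mu_t(r)|\le\eta+3H$ for all $t$ and $r$.
\end{lemma}

\begin{proof}
Fix $t$. Let $y_p^-$ and $y_p^+$ be the numbers of queries so far that are below $\min G_p$ and $\max G_p$, respectively. By Lemma \ref{l.pivot}(a), $y_p^--\eta\le\hat Y(p,t)\le y_p^++\eta$. The extreme points of $G_p$ give
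\[
\mu_t(b_{p-1}+1+y_p^-)=b_{p-1}+1,\qquad \mu_t(b_p+y_p^+)=b_p.
\]
Let $pH$ be the output at $r$. If $p\ge1$, then $r\ge pH+y_p^--\eta\ge b_{p-1}+1+y_p^--\eta$. Hence $\mu_t(r)\ge b_{p-1}-\eta\ge pH-2H-\eta$.

If $p<K$, then $r<(p+1)H+y_{p+1}^++\eta\le b_{p+1}+y_{p+1}^++H/4+\eta$. Hence $\mu_t(r)\le b_{p+1}+H/4+\eta\le pH+3H+\eta$.

For $p=0$ and $p=K$, the missing bounds follow from $0\le\mu_t(r)\le N<(K+1)H$.
\end{proof}

\subsection{Private online algorithm}\label{s.full}

Fix a time $t$. For a dyadic interval $U$ that meets $[1,t]$, let $n_U(s,r)$ count the indices $i\le s$ among the $r$ smallest observations in $U\cap[1,t]$. At the root this is $N_t(s,r)$. At a leaf $\{i\}$ it is $r\one[i\le s]$, which does not depend on the data.

Let $U$ have halves $I<J$. If $J$ has not started, then $n_U=n_I$. Otherwise, let $\mu=\mu_t(r)$ be computed with reference sample $x_I$ and the queries from $J\cap[1,t]$. Then
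\begin{equation}\label{e.rec}
n_U(s,r)=\begin{cases}n_I(s,\mu)& s\le\max I,\\ \mu+n_J(s,r-\mu)& s>\max I.\end{cases}
\end{equation}

\begin{algorithm}[H]
\caption{Online rank release: \On$(X,\eps,\delta)$}
\begin{algorithmic}
\State \textbf{Input:} Stream $X$ of length at most $n$, privacy parameters $\eps$ and $\delta>0$.
\State For each dyadic interval with halves $I<J$, run \Merge$(\frac{\eps}{150L},\frac{\delta}{20L})$ with reference $x_I$ and queries $x_J$
\For{each time $t$}
\State Output $\hat N_t$, defined by \eqref{e.rec} with each $\mu$ replaced by the latest estimate from \Merge,
\State \quad rounded to the nearest integer in the feasible range $[\max\{0,r-|J\cap[1,t]|\},\ \min\{r,|I|\}]$
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm runs in polynomial time, and it accesses the data only through comparisons.

\begin{theorem}\label{t.onpriv}
On any ordered domain, \On\ is $(\eps,\delta)$-differentially private.
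\end{theorem}

\begin{proof}
Each observation enters at most $L$ monitors, one per level. Apply Lemma \ref{l.mergepriv} and composition.
\end{proof}

\begin{theorem}\label{t.onacc}
On any ordered domain, \On\ is $(\alpha,\beta)$-accurate for
\[
\alpha=O\left(\frac{L^{9/2}\log(n/\beta)+L^3\log(n/\delta)}{\eps}\right).
\]
\end{theorem}

\begin{proof}
There are fewer than $2n$ monitors. By Theorem \ref{t.tree} with $D=2$ and Lemma \ref{l.mergeacc}, with probability $1-\beta$ all of them have error at most
\[
\alpha_2=O\big((L^{7/2}\log(n/\beta)+L^2\log(n/\delta))/\eps\big)
\]
at all times. Both branches of \eqref{e.rec} are $1$-Lipschitz in $\mu$. For the second branch this holds because increasing $\mu$ by one decreases $n_J(s,r-\mu)$ by zero or one. The recursion follows a single path, and each level adds at most $\alpha_2+1$ to the error.
\end{proof}

\subsection{Optimality}\label{s.lower}

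Let $\alpha^*$ be the infimum of the $\alpha$ for which some $(\eps,\delta)$-differentially private online algorithm is $(\alpha,1/3)$-accurate on streams of length $n$ from a domain of size $m$. We allow $m=\infty$ and $\delta=0$.

\begin{theorem}\label{t.opt}
Let $\Lambda=\min\{\log m,\log(\eps/\delta),\sqrt{\eps n}\}$. If $\Lambda\ge10$, then
\[
\frac{\Lambda}{32\eps}\ \le\ \alpha^*\ \le\ O\left(\frac{\log^{11/2}n+\Lambda\log^{7/2}n}{\eps}\right).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $T=\lfloor\Lambda/2\rfloor$ and $b=\lfloor\Lambda/(8\eps)\rfloor\ge\Lambda/(16\eps)$. Then $2^{T+1}\le m$ and $(T+1)b\le n$. Identify part of the domain with $[2^{T+1}]$, and suppose an algorithm is $(\alpha,1/3)$-accurate with $\alpha<b/2$.

For each of the $2^T$ odd values $z$, binary search finds $z$ by comparing it with $T$ distinct even values $u_1,\dots,u_T$. Let $X_z$ consist of $b$ copies of $z$, then $b$ copies of each $u_j$ in turn, then copies of $1$ as padding. Let $r_j$ be $b$ times the number of $u_1,\dots,u_{j-1}$ below $z$. The earlier comparisons determine both $u_j$ and $r_j$, and no earlier search value lies between $z$ and $u_j$. Therefore
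\[
N_{(j+1)b}(b,r_j+b)=b\,\one[z<u_j].
\]
Let $E_z$ be the event that comparing these $T$ estimates with $b/2$ gives the $T$ answers belonging to $z$. On input $X_z$, it has probability at least $2/3$.

Let $X_z^0$ be $X_z$ with its first block replaced by copies of $1$. Fix the coins of the algorithm, feed it this first block, and continue by binary search according to its own answers. The search ends at exactly one value. Because the algorithm is online, it ends at $z$ precisely when $E_z$ occurs on input $X_z^0$ with these coins. So the probabilities of $E_z$ on $X_z^0$ sum to one, and one of them is at most $2^{-T}$. For that $z$, group privacy gives
\[
\tfrac23\le e^{\eps b}(2^{-T}+\delta/\eps)\le e^{\Lambda/8}(2^{1-\Lambda/2}+e^{-\Lambda}).
\]
This is false for $\Lambda\ge10$.

\emph{Upper bound.} If $\Lambda=\log(\eps/\delta)$, apply Theorems \ref{t.onpriv} and \ref{t.onacc}, noting that $1/\eps\le n$.

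If $\Lambda=\sqrt{\eps n}$, apply Corollary \ref{c.offline} to the current prefix once every $\lceil\sqrt{n/\eps}\rceil$ steps, with privacy $\eps/\Lambda$ and failure probability $1/(3n)$. There are at most $\Lambda$ releases, each with error $O(\Lambda L^{7/2}/\eps)$. In between, reuse the last surface with its arguments truncated to its range. Each new observation changes the true surface by at most one, so this adds $O(\Lambda/\eps)$.

If $\Lambda=\log m$, replace \Merge\ by a pure monitor based on the private partition of \cite{DNRR15}. Scan the $mn$ possible (value, index) pairs in increasing order. Run \AT, with threshold $C\log(mn/\beta)/\eps$, on the number of reference points seen since the last cut, and cut and restart whenever it stops. A changed point affects at most two runs, so the partition is $2\eps$-private. With probability $1-\beta$ it has at most $N+1$ intervals, each holding $O(\log(mn/\beta)/\eps)$ reference points. Abort if there are more intervals.

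Use \Tree\ to estimate the numbers $a_p$ and $y_p(t)$ of reference points and queries in the first $p$ intervals, with error at most $\eta$. Answer $r$ by $\hat a_p$ for the largest $p\ge0$ with $\hat a_p+\hat y_p(t)\le r$. Since $\mu_t(a_p+y_p(t))=a_p$, the error is at most $3\eta$ plus the number of reference points in one interval. Running these monitors in \On\ with privacy $\Theta(\eps/L)$ and $\beta=\Theta(1/n)$ gives error $O((L^{11/2}+L^2\log m)/\eps)$.
\end{proof}

The lower bound uses only the comparison of the first block with the latest one. It therefore already applies to reporting the Mann-Whitney statistic of each new batch of size $b$ against a fixed reference batch, with error below $1/2$.

The same argument settles $\rho$-zero-concentrated privacy ($\rho$-zCDP), which requires the R\'enyi divergence of each order $a>1$ between neighboring inputs to be at most $\rho a$ \cite{BS16}.

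\begin{corollary}\label{c.zcdp}
Let $\rho\le1$ and $\rho n^2\ge64$. For real data, the optimal online error under $\rho$-zCDP is at least $(n/\rho)^{1/3}/8$ and at most $O((n/\rho)^{1/3}\log^{7/2}n)$.
\end{corollary}

\begin{proof}
We use three facts from \cite{BS16}: the parameter for groups of size $b$ is $\rho b^2$, parameters add under composition, and $\eps$-privacy implies $(\eps^2/2)$-zCDP. Put $u=(\rho n^2)^{1/3}\ge4$.

In the lower bound above, take $b=\lfloor(n/\rho)^{1/3}/2\rfloor$ and $T=\lfloor n/b\rfloor-1\ge2u-2$. Cauchy-Schwarz and the divergence of order two give $(2/3)^2\le e^{2\rho b^2}2^{-T}\le e^{u/2}2^{2-2u}$, which is false. For the upper bound, make $\lceil u\rceil$ evenly spaced offline releases, each with $\eps=\sqrt{2\rho/\lceil u\rceil}$.
\end{proof}

\begin{corollary}\label{c.multi}
For any fixed number $d$ of coordinates, the optimal online error is between $\Lambda/(32\eps)$ and $\Lambda(\log n)^{O(d)}/\eps$ when $\Lambda\ge10$.
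\end{corollary}

\begin{proof}
The lower bound follows by making all coordinates equal. For the upper bound, track the surface $N_t^{(c)}$ of each coordinate with privacy $(\eps/(2d),\delta/d)$. When a dyadic interval $U$ is completed, also release the $d$-dimensional surface $N^U$ of $x_U$ by Corollary \ref{c.offline}, with privacy $\eps/(2L)$. Give each of these failure probability $1/(10dn)$, which leaves the bounds above unchanged up to factors depending on $d$.

Decompose $[1,s]$ into at most $L$ dyadic intervals $U=(u,v]$. Then
\[
N_t(s,r)=\sum_UN^U(|U|,r^U),\qquad r^U_c=N_t^{(c)}(v,r_c)-N_t^{(c)}(u,r_c).
\]
Substitute the estimates, rounded to their feasible ranges, and use the Lipschitz property.
\end{proof}

\section{Application: Detecting Multiple Changes}\label{s.app}

Everything computed from the released surfaces is private at no further cost. Let $I=(s,k]$ and $J$ be disjoint windows in $[1,t]$. Put $F_I(r)=(N_t(k,r)-N_t(s,r))/|I|$, and define $F_J$ likewise. The Kolmogorov-Smirnov and Mann-Whitney statistics are
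\[
\mathrm{KS}(I,J)=\max_r|F_I(r)-F_J(r)|,\qquad V(I,J)=\sum_rF_J(r)\big(F_I(r)-F_I(r-1)\big).
\]
For $I=[1,k]$ and $J=(k,n]$, the latter is the statistic $V(k)$ of \cite{CKLZ19}.

\begin{corollary}
Surfaces with error $\alpha$ give estimates of $\mathrm{KS}(I,J)$ and $V(I,J)$ with error at most $4\alpha(1/|I|+1/|J|)$, simultaneously for all $t$, $I$, and $J$.
\end{corollary}

\begin{proof}
Replace the plug-in estimate of $F_I$ by a nearest distribution function on $[t]$ in the supremum norm. Its error is at most $4\alpha/|I|$. Do the same for $J$. Both statistics are $1$-Lipschitz in each distribution function; for $V$ this follows by summation by parts.
\end{proof}

When $\delta=n^{-O(1)}$ and $\eps\sqrt n/\log^{11/2}n\to\infty$, the error of \On\ is $o(\sqrt n)$. Hence every functional of the process $n^{-1/2}(N_t(s,r)-sr/t)$ that is Lipschitz in the supremum norm keeps its limiting distribution, under the null hypothesis and under alternatives. Moreover, the algorithm only makes comparisons. For i.i.d.\ continuous data the law of its output does not depend on the distribution, so finite-sample critical values can be simulated.

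Quick detection calls for smaller error on short windows and for an unbounded horizon. Both come from running the algorithm at several scales.

\begin{corollary}\label{c.local}
For $\delta>0$ there is an $(\eps,\delta)$-differentially private algorithm for infinite streams with the following property. With probability $1-\beta$, for all $w\le t$, it reports at time $t$ the rank surface of a block containing $(t-w,t]$, with error at most
\[
\alpha(w,t)=C\log^5(2w)\log\big(2t/(\beta\delta)\big)/\eps.
\]
\end{corollary}

\begin{proof}
For $j\ge1$ let $W_j=2^{2^j}$. For $u\ge0$, run \On\ on the block $(uW_j,(u+2)W_j]$ with privacy $(\eps/(4j^2),\delta/(4j^2))$, and allow it failure probability $\beta/(4j^2(u+1)^2)$. A run can be simulated when it is first needed. Each observation lies in at most two blocks per scale, so the parameters sum to at most $\eps$, $\delta$, and $\beta$.

A window of length $w$ lies in a block of the first scale with $W_j\ge w$. For this scale, $W_j\le\max\{4,w^2\}$ and $j^2=O(\sqrt{\log(2w)})$. Now apply Theorem \ref{t.onacc}.
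\end{proof}

Suppose the observations are independent, with change-points $0=k_0<k_1<k_2<\cdots$, finite or infinite in number. For $k_j<i\le k_{j+1}$, let $x_i$ have an unknown continuous distribution function $F_j$. The size of the $j$-th change is $\kappa_j=\|F_j-F_{j-1}\|_\infty$.

Let $\Delta(t,w)=w\,\mathrm{KS}((t-2w,t-w],(t-w,t])$. Corollary \ref{c.local} gives a plug-in estimate $\hat\Delta(t,w)$ with error at most $4\alpha(2w,t)$. Define
\[
\theta(t,w)=\sqrt{2w\log(4t^3/\beta)}+4\alpha(2w,t).
\]
We raise an alarm at time $t$ if $\hat\Delta(t,w)>\theta(t,w)$ for some $w$ such that $(t-2w,t]$ lies after the previous alarm.

\begin{corollary}
Let $w_0=0$, and let $w_j$ be the least $w$ with $w\kappa_j>2\theta(k_j+w,w)$. Suppose $k_j-k_{j-1}\ge w_{j-1}+w_j$ for all $j\ge1$. Then, with probability $1-2\beta$, there is exactly one alarm in each interval $(k_j,k_j+w_j]$ and there are no other alarms. The delays satisfy
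\[
w_j=O\left(\frac{\log(k_j/\beta)}{\kappa_j^2}+A_j\log^5A_j\right),\qquad A_j=\frac{\log(k_j/(\beta\delta))}{\eps\kappa_j}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{t.dkw} with $\ell=\log(4t^3/\beta)$ to every window that ends at time $t$ and lies within one segment. The failure probabilities sum to at most $\beta$. Assume that none of these events occurs and that the guarantee of Corollary \ref{c.local} holds.

Then $\hat\Delta(t,w)\le\theta(t,w)$ whenever $(t-2w,t]$ lies within one segment. Also $\hat\Delta(k_j+w_j,w_j)\ge w_j\kappa_j-\theta(k_j+w_j,w_j)$, which exceeds $\theta(k_j+w_j,w_j)$. By induction, the previous alarm occurred in $[k_{j-1},k_{j-1}+w_{j-1}]$, counting time $0$ as an alarm. So it occurred by time $k_j-w_j$. No further alarm is raised up to time $k_j$, and one is raised by time $k_j+w_j$. The bound on $w_j$ follows from its minimality and $w_j\le k_j$.
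\end{proof}

The first term is the delay bound for the same rule without privacy, and neither term depends on the number of changes. The rule needs no window size, change size, or estimate of the change time. Changes in a linear drift can be handled by first taking differences of disjoint consecutive pairs, as in \cite{CKLZ19}, since that step maps neighboring streams to neighboring streams.

\end{document}
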